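# COUPLED BURGERS EQUATIONS WITH A CONTINUUM OF SIZES: THE LATE-TIME STATE AT ANY CONCENTRATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esipov described polydispersive sedimentation by coupled Burgers equations and argued that a continuous size distribution is "renormalized" across the top interface. We prove this for the model used in his comparison with experiment. For a size density bounded above and below on an interval, and at any concentration below the packing value, the solution converges to a unique self-similar state. This state does not depend on the diffusivity or on localized initial disturbances, however large. Its size distribution has an edge singularity with exponent almost everywhere strictly between 0 and 1, and it always ends in a shock to clear fluid. An explicit formula recovers the original size distribution from one late-time profile of the total concentration.

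## 1. Introduction

When a suspension of many particle sizes settles, the large particles leave the top of the column first. The small ones left behind are less hindered, so they speed up and crowd together. The size distribution within the top interface is therefore not a simple truncation of the original one.

Esipov [1] described this process by coupled Burgers equations. The version that he fitted to polydispersive experiments has one diffusivity $D$ and one hindering function $f$ of the total volume fraction. Label the particles by their Stokes velocity $V$ and direct the $x$ axis downward. Let $d\nu=n(V)dV$ be the volume fraction of each species in the original suspension, and let $u\,d\nu$ be its local value. Then

$$\partial_tu+\partial_x\big(Vf(\phi)u\big)=D\,\partial_x^2u,\qquad \phi(x,t)=\int u(V,x,t)\,d\nu(V).\tag{1}$$

Without diffusion, one species forms a Kynch shock [2], and $N$ species form the train of $N$ shocks found by Smith [3]. Davis and Hassen [4] applied this construction numerically to finely divided distributions. Other diffusion-free treatments of many or continuous sizes appear in [5]. Esipov took the limit $N\to\infty$ formally, called it renormalization, and announced a power-law singularity at the largest size present. He did not prove that the limit exists, that it is unique, or that solutions of (1) approach it.

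For finitely many species, an entropy is now known [6] and hyperbolicity is well understood [7]. For step data the limit $t\to\infty$ is a vanishing viscosity limit, so the theorem of Bianchini and Bressan [8] covers small amplitudes in strictly hyperbolic systems. The relative entropy method [9], supplemented with shifts and weights [10], gives inviscid limits and stability for weak shocks [11]. These results need distinct characteristic speeds, whereas the speeds of (1) fill an interval. Large-amplitude inviscid solutions are explicit for special finite systems with Riemann invariants, such as Langmuir chromatography [12] and the particle-exchange process of Schütz and Zahra [13]. To our knowledge, the late-time limit of (1) has not been established at any nonzero concentration.

We establish it here without a smallness assumption. We use a weighted relative entropy, as in [10], with a continuum of shifts, each carried by the uppermost particles of one species. For these shifts the singular term in the entropy balance cancels exactly.

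Section 2 passes from Smith's shocks to the continuum and states the results. Section 3 constructs the renormalized distribution. Section 4 contains the estimates that involve diffusion, and Section 5 proves convergence.

## 2. Polydispersive sedimentation

We make the following assumptions.

- The velocities fill $I=[\alpha,\beta]$ with $0<\alpha<\beta$. The density is measurable and $0<n_-\le n\le n_+$ on $I$. A truncated Gaussian distribution of radii is an example.
- The function $f\in C^2[0,\phi_m]$ has $f(0)=1$, $f(\phi_m)=0$, and $f'<0$ on $[0,\phi_m)$. This includes $1-k\phi$ and the Richardson–Zaki law $(1-\phi)^k$ with $k\ge2$.
- The concentration $\phi_0=\nu(I)$ is less than $\phi_m$. We write $f_0=f(\phi_0)$.
- The initial value of $u$ is bounded and nonnegative, with $\phi\le\phi_m$. It equals 1 for $x>0$ and 0 for $x<-x_0$, for some $x_0\ge0$.

Consider first finitely many species. Replace $\nu$ by $\nu_N=\sum m_i\delta_{V_i}$, where $V_1<\dots<V_N$ lie in $I$, $m_i>0$ and $\sum m_i=\phi_0$. Suppose species $1,\dots,k$ are present with concentrations $c_i$ and total $\phi^+$. The shock that removes species $k$ has speed $\sigma=V_kf(\phi^+)$. Conservation gives Smith's state above it:

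$$c_i^-=c_i\,\frac{\sigma-V_if(\phi^+)}{\sigma-V_if(\phi^-)},\qquad \phi^-=\sum_{i<k}c_i^- .\tag{2}$$

For $k=1$ we have $\phi^-=0$. For $k>1$ there is exactly one solution with $0<\phi^-<\phi^+$ and positive denominators. Indeed, as a trial value of $\phi^-$ is lowered from $\phi^+$, the sum increases from $\phi^+-c_k$, and it either diverges or is still positive at $\phi^-=0$.

We encode the whole train in one function $\psi_N(s)$, equal to $\phi_0$ on $[V_N,\beta]$. For the $k$th shock put $s_k=\sigma/f(\phi^-)$. This lies in $(V_{k-1},V_k)$, with $V_0=0$. Set $f(\psi_N(s))=\sigma/s$ on $[s_k,V_k]$, and $\psi_N=\phi^-$ on the plateau $[V_{k-1},s_k]$.

To a function $\psi$ with values in $[0,\phi_0]$ we associate

$$F=f(\psi),\qquad \xi(s)=sF(s),\qquad \mu=-sF'/F,$$

$$U(V,s)=\exp\int_s^\beta\frac{V\mu(r)\,dr}{r(r-V)}\quad(V<s),\qquad U(V,s)=0\quad(V\ge s).\tag{3}$$

For $\psi_N$ we have $\mu=1$ in the shocks and $\mu=0$ on the plateaus. Equation (2) says that the plateau concentrations are $m_iU(V_i,s)$.

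Whenever $\psi$ and $\xi$ are nondecreasing, $0\le\log(F(s)/F(s'))\le\log(s'/s)$ for $s<s'$. Thus $F$ and $\psi$ are Lipschitz on $I$, with constants depending only on $\alpha$, $f$ and $\phi_0$. Moreover,

$$0\le\mu\le1,\qquad \xi'=(1-\mu)F,\qquad 1\le U(V,s)\le \frac{s}{s-V}\quad(V<s).\tag{4}$$

We call $\psi:I\to[0,\phi_0]$ a *profile* if it is nondecreasing, $\psi(\beta)=\phi_0$, $\xi$ is strictly increasing, and

$$\int U(V,s)\,d\nu(V)=\psi(s)\quad\text{for almost every }s\in I.\tag{5}$$

Let $S$ be the inverse of $\xi$, extended by $\alpha$ below $\xi(\alpha)$ and by $\beta$ above $\xi(\beta)$. The renormalized state is $u_\infty(V,y)=U(V,S(y))$. Thus $S(y)$ is the largest Stokes velocity present at depth $x=yt$.

**Theorem 1.** *There is exactly one profile $\psi$. For every $D>0$, every initial condition as above, and every finite $Y$, the solution of (1) satisfies*

$$\lim_{t\to\infty}\int_{-Y}^{Y}\!\int\big|u(V,yt,t)-u_\infty(V,y)\big|\,d\nu\,dy=0.\tag{6}$$

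*Smith's trains satisfy $\psi_N\to\psi$ uniformly on $I$ whenever $\nu_N\to\nu$ weakly.*

Put $s_*=\xi(\alpha)$ and extend $\psi$ to $[s_*,\alpha]$ by $F(s)=s_*/s$. Then $\mu=1$ there and $\psi(s_*)=0$. Define

$$A(\phi)=-\frac{f(\phi)}{f'(\phi)}-\phi,\qquad \hat E(V,s)=\exp\Big(-\,\mathrm{p.v.}\!\int_s^\beta\frac{V\mu(r)\,dr}{r(r-V)}\Big).$$

**Theorem 2.** *The profile has the following properties.*

*(a) For almost every $s\in I$ we have $0<\mu(s)<1$ and $U(V,s)=(s-V)^{-\mu(s)+o(1)}$ as $V\uparrow s$.*

*(b) $\psi(\alpha)>0$. The total concentration therefore jumps to zero at $x=\xi(\alpha)t$.*

*(c) For almost every $V\in I$,*

$$n(V)=\frac{\sin\pi\mu(V)}{\pi V}\Big[A(0)\hat E(V,s_*)+\int_{s_*}^V\hat E(V,s)\,dA(\psi(s))\Big].\tag{7}$$

Since $s$ is proportional to the square of the largest radius $a$ present, $\mu=-\tfrac12\,d\log F/d\log a$. Apart from its sign, this is the expression announced in [1].

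Formula (7) solves the inverse problem. The limiting total concentration $\Phi(y)$, with its jump filled in, gives $\psi$ parametrically through $s=y/f(\Phi)$ and $\psi=\Phi$. The right-hand side of (7) is then known.

## 3. Continuous renormalization

We show that every subsequential limit of $\psi_N$ is a profile with properties (a)–(c). Uniqueness is proved in Section 5.

The flux of species $V<s$ through the level $x=\xi(s)t$ is

$$j(V,s)=(s-V)F(s)U(V,s)=(\beta-V)f_0\exp\Big(-\int_s^\beta\frac{1-\mu(r)}{r-V}\,dr\Big).\tag{8}$$

We set $j=0$ for $V\ge s$. Then $0\le j\le\beta$, and $\partial_sj=U\xi'$ for $s>V$.

For a Smith train, with $\nu_N$ in place of $\nu$,

$$\int j(V,s)\,d\nu(V)=\int_\alpha^s\psi\,\xi'\,dr,\qquad s\in I.\tag{9}$$

Indeed, both sides are continuous and vanish at $\alpha$. Their derivatives agree on the plateaus and vanish in the shocks.

By the Lipschitz bound, any subsequence of $\psi_N$ has a further subsequence that converges uniformly to some $\psi$. The functions $\mu_N$ and $\xi_N'$ then converge weakly-$*$ in $L^\infty$. Hence $j_N(\cdot,s)$ converges locally uniformly on $V<s$. The fluxes are bounded and $\nu$ has no atoms, so (9) holds in the limit.

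It remains to exclude a loss of mass at the edge $V=s$. Put $j_0(V)=\lim_{s\downarrow V}j(V,s)$. Differentiation of (9) gives

$$j_0(s)n(s)+\int U(V,s)\,\xi'(s)\,d\nu=\psi(s)\xi'(s)\quad\text{a.e.}\tag{10}$$

At a Lebesgue point $V$ of $\mu$ with $\mu(V)<1$, the integral in (8) diverges as $s\downarrow V$, so $j_0(V)=0$. On the set $\{\mu=1\}$ we have $\xi'=0$, and (10) gives $j_0=0$ almost everywhere there too. Consequently (5) holds almost everywhere on $\{\mu<1\}$. We now show that this set has full measure.

Extend $\psi$ to $[s_*,\alpha]$ as above. For nonreal $z$ let

$$Z(s)=\int\frac{j(V,s)}{V-z}\,d\nu+\psi(s)F(s).$$

This function is absolutely continuous, and $Z(s_*)=0$. At almost every $s$ with $\mu(s)<1$, (5) gives

$$Z=(s-z)F\int\frac{U(V,s)}{V-z}\,d\nu.$$

The same formula holds at $s=\beta$. Since $j_0=0$ and $\partial_sj=U\xi'$, we obtain

$$Z'=\frac{1-\mu}{s-z}\,Z+(\psi F)'\quad\text{a.e.}$$

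On $\{\mu=1\}$ this equation holds simply because $\xi'=0$.

Define

$$E(z,s)=\exp\Big(-\int_s^\beta\frac{z\mu(r)\,dr}{r(r-z)}\Big)=\frac{F(s)}{f_0}\exp\Big(-\int_s^\beta\frac{\mu(r)\,dr}{r-z}\Big).$$

An integrating factor for the equation is $E/[(s-z)F]$. Since $(\psi F)'=A(\psi)\mu F/s$, integration from $s_*$ to $\beta$ gives

$$z\int\frac{d\nu(V)}{V-z}=\int_{s_*}^\beta A(\psi)\,\partial_sE\,ds=A(\phi_0)-A(0)E(z,s_*)-\int_{s_*}^\beta E(z,s)\,dA(\psi(s)).\tag{11}$$

Exponentials of this kind are familiar from the Markov–Krein correspondence [14]. Here the Cauchy transform of $\nu$ is a superposition of them.

For bounded $\varphi$ with compact support and almost every $V$, the integral $\int\varphi(r)\,dr/(r-z)$ tends to its principal value plus $i\pi\varphi(V)$ as $z$ descends vertically to $V$ [15]. Fix $V\in(\alpha,\beta)$ at which this holds for both $n$ and $\mu$.

For $s>V$, the limit of $E(z,s)$ is real. For $s<V$, it is $e^{-i\pi\mu(V)}\hat E(V,s)$. Since $\operatorname{Re}(r-z)^{-1}$ has the sign of $r-V$,

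$$|E(z,s)|\le\max\{1/f_0,\ |E(z,s_*)|\}.$$

Dominated convergence therefore applies in (11), and the imaginary part of the limit is (7).

Because $n>0$, formula (7) forces $0<\mu<1$ almost everywhere on $I$. Thus $\xi$ is strictly increasing, (5) holds, and $\psi$ is a profile.

At a Lebesgue point $s<\beta$ of $\mu$ we have $\int_s^r|\mu-\mu(s)|=o(r-s)$. Integration by parts gives

$$\int_s^\beta\frac{\mu(r)\,dr}{r-V}=(\mu(s)+o(1))\log\frac1{s-V}\qquad(V\uparrow s),$$

which proves (a).

Finally, suppose $\psi(\alpha)=0$, so that $s_*=\alpha$. Then (11) extends to real $z\in(0,\alpha)$, where $0<E\le1$. Its right-hand side is bounded. Its left-hand side is at least $zn_-\log[(\beta-z)/(\alpha-z)]$, which diverges as $z\uparrow\alpha$. This contradiction proves (b).

## 4. Influence of diffusivity

From now on, $f$ without an argument means $f(\phi(x,t))$. Constants $C$ depend only on the coefficients and initial data of (1).

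### Elementary bounds

Extend $f$ by constants outside $[0,\phi_m]$. Duhamel's formula gives a unique local bounded solution of (1). It is global because the drift $Vf$ is bounded, and $u>0$ for $t>0$.

The function $\phi_m-\phi$ solves a linear conservative drift-diffusion equation. Its drift is bounded on finite time intervals, since $f(\phi)/(\phi_m-\phi)$ is bounded. Hence $0\le\phi\le\phi_m$.

Parabolic regularity makes the solution classical for $t>0$. Duhamel's formula with the weight $e^{|x|}$ shows that $u-1_{x>0}$ and $u_x$ decay exponentially. The same argument applies to the linear problems below, and justifies our integrations by parts.

The mass $M=\int_{-\infty}^xu\,dx'$ solves $M_t+VfM_x=DM_{xx}$ with $0\le Vf\le\beta$. It therefore lies between $(x-\beta t)_+$ and the solution of the heat equation with the same initial value. The latter is at most $x_++C(1+\sqrt t)$, and its integral over $x<0$ is at most $C(1+t)$. In particular, the mass in any unit interval is at most $C(1+t)$.

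Aronson's estimate [16] bounds the fundamental solution for a bounded drift by $Ct^{-1/2}e^{-(x-x')^2/Ct}$ over elapsed times $t\le1$. We conclude that

$$u\le C(1+t),\qquad \int_{x<0}|x|\,u\,dx=\int_{x<0}M\,dx\le C(1+t).\tag{12}$$

### Marked particles

Fix $T\ge2$ and $1\le L\le T$. We write $\iint$ for integration over $x\in\mathbb R$ and $0<t<T$.

Mark the particles that start in $[0,L]$. Their distribution function $\chi(V,x,t)$ solves

$$\chi_t+Vf\chi_x=D\chi_{xx},\qquad \chi|_{t=0}=\min(1,x_+/L).$$

The probability density $p=\chi_x$ solves the same linear equation as $u$, so $0\le Lp\le u$.

The function $w=-\partial_V\chi$ vanishes initially and solves $w_t+Vfw_x-Dw_{xx}=fp$. Hence, for $t\le T$,

$$0\le w\le CT^2,\qquad \int_Iw\,dV=\chi(\alpha)-\chi(\beta)\le1,\qquad \int_{\mathbb R}\!\int_Iw\,dV\,dx\le\beta T.\tag{13}$$

The last integral is the difference between the mean positions of the marked particles of species $\beta$ and $\alpha$.

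For a function $X(s,x,t)$ define

$$\langle X\rangle=\iint\!\int_IX\,p(s,x,t)\,ds.$$

If $X$ depends only on $s$, then $\langle X\rangle=T\int_IX\,ds$. Also $\int_Ip\,ds\le\phi_m/(n_-L)$, and therefore

$$\langle X\rangle\le\frac CL\iint X\qquad\text{if }X\ge0\text{ is independent of }s.\tag{14}$$

### Entropy

We modify the entropy of [6] by a factor $\Theta=1+\kappa w$, with $0\le\kappa\le1$. This produces an additional dissipation, which controls marked particles at high concentration.

Let $h(u|g)=u\log(u/g)-u+g\ge0$. Take a function $g(V)$ bounded above and away from zero, and a number $\psi\in[0,\phi_0]$. Define

$$H=u\log\frac{u}{\Theta g}-u+g=h(u|\Theta g)-\kappa wg,$$

$$b=\psi-\int g\,d\nu,\qquad P=\int_\psi^\phi(\psi-r)f'(r)\,dr.$$

The assumptions on $f$ give $P\ge(\phi-\psi)^2/C$. The chain rule gives

$$H_t+(VfH)_x-DH_{xx}=-V(u-g)f_x-\frac{\kappa fpu}{\Theta}-Du\Big(\partial_x\log\frac u\Theta\Big)^2.$$

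Divide by $V$, integrate against $\nu$, and use $P_x=-(\phi-\psi)f_x$. The result is

$$\eta_t+q_x-D\eta_{xx}=-\mathcal D,\tag{15}$$

where

$$\eta=\int H\,\frac{d\nu}V+\text{const},\qquad q=f\int H\,d\nu+bf-P,$$

$$\mathcal D=\int\Big[\frac{\kappa fpu}\Theta+Du\Big(\partial_x\log\frac u\Theta\Big)^2\Big]\frac{d\nu}V\ge0.$$

The dissipation $\mathcal D$ does not depend on $g$ or $\psi$.

Take $g=1$ and $\psi=\phi_0$, and put $\rho=\min(1,e^x)$. Then

$$H-(1-\rho)=h(u|\Theta\rho)+u\log\rho-\kappa w\rho.$$

The flux $q$ tends to constants at $x=\pm\infty$. Integrating (15) and using (12) and (13), we find

$$\sup_{t\le T}\int_{\mathbb R}\!\int h(u|\Theta\rho)\,d\nu\,dx+\iint\mathcal D\le CT.\tag{16}$$

The case $\kappa=0$ gives in particular

$$\sup_{t\le T}\int_{\mathbb R}\!\int u(\log u-1)_+\,d\nu\,dx\le CT.\tag{17}$$

The marked fraction $v=Lp/u\in[0,1]$ satisfies

$$(uv^2)_t+(Vfuv^2)_x-D(uv^2)_{xx}=-2Duv_x^2,$$

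so $\iint uv_x^2\le L/(2D)$. Define $\mathcal G\ge0$ by

$$\mathcal G^2=\int u\big[(\partial_x\log u)^2+(\partial_x\log\Theta)^2+v_x^2\big]\,d\nu.$$

Applying (16) with both the given $\kappa$ and $\kappa=0$, we get $\iint\mathcal G^2\le CT$. The Cauchy–Schwarz inequality and (14) then give

$$\langle\mathcal G\rangle\le CT/\sqrt L.\tag{18}$$

### Overtaking

Split $u$ into $u_1=Lp$ and $u_2=u-Lp$, with primitives $M_1$ and $M_2$ vanishing at $-\infty$. We count how many fast particles pass a marked slow one, using an interaction functional of Bony's type [17]. For $V>s$,

$$\frac d{dt}\int M_i(V)p(s)\,dx=-(V-s)\int fu_i(V)p(s)\,dx+2D\int\partial_xu_i(V)\,p(s)\,dx.$$

Initially the integral on the left is at most $L_1=L$ for $i=1$, and at most $L_2=C$ for $i=2$. Hence

$$\int M_i(V)p(s)\,dx\Big|_{t=T}+(V-s)\iint fu_i(V)p(s)\le L_i+2D\iint|\partial_xu_i(V)|\,p(s).\tag{19}$$

Since $\int|\partial_xu_i|\,d\nu\le C\mathcal G$, the last term is controlled by (18) after integration in $V$ and $s$.

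## 5. Late-time evolution

Let $\psi$ be any profile. We prove (6) for it.

### Choice of scales

Fix $0<\varepsilon\le1/2$ and put

$$\mathcal N(\lambda)=T^{-2}\iint\!\int u\,1_{\{u>e^{\lambda/2}\}}\,d\nu.$$

By (17), $\int_2^\infty\mathcal N\,d\lambda\le C_1$, with $C_1$ independent of $T$. We can therefore choose

$$\lambda\in[\varepsilon^{-1},\ \varepsilon^{-1}e^{2C_1/\varepsilon^2}]\qquad\text{with}\qquad\lambda\mathcal N(\lambda)\le\varepsilon^2.\tag{20}$$

Set

$$\delta=e^{-\lambda},\qquad\kappa=\delta^2,\qquad L=\varepsilon T/\lambda.$$

Then $\sqrt\delta\le\varepsilon$, and $1\le L\le T$ for large $T$.

The number $\lambda$ depends on $T$, but it stays in a compact interval determined by $\varepsilon$. Constants depending on $\delta$ can thus be absorbed into the notation $O_\varepsilon$. In particular, $\langle\mathcal G\rangle=O_\varepsilon(\sqrt T)$.

### The comparison state

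We cut off the singularity of $U$ by setting $g(V,s)=\exp\big(-\int_s^\beta\ell(V,r)\,dr\big)$, where

$$\ell(V,s)=\begin{cases}-\dfrac{V\mu(s)}{s(s-V)},&s-V\ge\delta,\\[2mm] \dfrac2{s-V},&\delta^2\le s-V<\delta,\\[2mm] 0,&s-V<\delta^2.\end{cases}$$

Then $g=U$ for $s-V\ge\delta$, and $g\le U$ for $V<s$. As $s$ decreases through the whole middle range, $g$ is multiplied by $\delta^2$. By (4), $\delta^2\le g\le C/\delta$.

For $V\ge s$ we have $g\le\beta\delta$ if $V\le\beta-\delta$, and $g\le1$ otherwise. Put $b(s)=\psi(s)-\int g\,d\nu$. Together with (5), these bounds give

$$\int_{V\ge s}g\,d\nu\le C\delta,\qquad -C\delta\le b(s)\le e(s):=\int_{s-\delta<V<s}U\,d\nu.\tag{21}$$

The upper bound on $b$ holds almost everywhere. The lower bound holds everywhere, by continuity. Also $g(\cdot,\beta)=1$ and $b(\beta)=0$.

By (5), $U$ is integrable on $I\times I$. Hence

$$\gamma:=\varepsilon+\int_I\int_{s-\varepsilon<V<s}U\,d\nu\,ds\to0\quad(\varepsilon\to0),\qquad \int_Ie\,ds\le\gamma.$$

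Let $\eta^s,q^s$ be the pair in (15) built from $g(\cdot,s)$ and $\psi(s)$, with the constant chosen as $b(s)/s$. Then

$$q^s-sf\eta^s=f\int\Big(1-\frac sV\Big)H\,d\nu-P.\tag{22}$$

Since $\partial_sH=(g-u)\ell$ and $\partial_sP=(f-F)\psi'$,

$$\partial_sq^s-sf\,\partial_s\eta^s=f\int\Big(\frac sV-1\Big)\ell\,(u-g)\,d\nu-(f-F)\psi'+\frac{fb}s.$$

The factor $s/V-1$ cancels the singularity of $\ell$. More precisely, $(s/V-1)\ell=-\mu/s+\theta$, where $0\le\theta\le3/\alpha$, and $\theta=0$ for $s-V\ge\delta$. Using $-\mu/s=f'(\psi)\psi'/F$ and $\int(u-g)\,d\nu=\phi-\psi+b$, we obtain

$$\partial_sq^s-sf\,\partial_s\eta^s=\psi'\Big[\frac fFf'(\psi)(\phi-\psi)-(f-F)\Big]+\frac{(1-\mu)fb}s+f\int\theta(u-g)\,d\nu.\tag{23}$$

The bracket is $O((\phi-\psi)^2)$ and $\psi'$ is bounded. The first term is therefore at most $KP$, with $K$ independent of $\varepsilon$ and $T$.

Choose the weight $W(s)$ by $W'=KW+1$ and $W(\alpha)=0$. Put $\Lambda=\partial_s(W\eta^s)$ and $Q=\partial_s(Wq^s)$. Equations (21)–(23) give

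$$Q-sf\Lambda\le-P+C\,(e+X_1+X_2),\tag{24}$$

where

$$X_1=f\int_{V>s-\delta}u\,d\nu,\qquad X_2=f\int\Big[\Big(1-\frac sV\Big)H\Big]_+d\nu.$$

### The shifted entropy

Define

$$\mathcal F(t)=\int_{\mathbb R}\!\int_I\Lambda\,\chi(s,x,t)\,ds\,dx=\int_{\mathbb R}\!\int_IW(s)\,\eta^s\,\pi_x(ds)\,dx.$$

The second form follows by integration by parts in $s$, with the probability measure

$$\pi_x=w(s)\,ds+\chi(\beta)\delta_\beta+(1-\chi(\alpha))\delta_\alpha.$$

Here $\delta_\alpha$ and $\delta_\beta$ are point masses. The measure $\pi_x$ describes the local cutoff velocity, as read from the marked particles.

Initially $w=0$, and $\eta^\beta=0$ wherever $\chi>0$. Thus $\mathcal F(0)=0$.

By (15), $\Lambda_t+Q_x-D\Lambda_{xx}=-W'\mathcal D\le0$. Combining this with the equation for $\chi(s)$ gives

$$(\Lambda\chi)_t+(Q\chi)_x-D(\Lambda\chi)_{xx}\le(Q-sf\Lambda-2D\Lambda_x)\,p.$$

After integration in $s$, the flux is $\int Wq^s\,d\pi_x$, which vanishes at $x=\pm\infty$. Hence (24) yields

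$$\mathcal F(T)+\langle P\rangle\le C\gamma T+C\langle X_1\rangle+C\langle X_2\rangle+2D\langle|\Lambda_x|\rangle.\tag{25}$$

We estimate the last three terms.

*The diffusive term.* We have $\Lambda_x=W'\eta^s_x-W\int\ell\,u_x\,d\nu/V$, with $|\ell|\le2\delta^{-2}$. By (12) and (13),

$$\int u\log^2\frac u{\Theta g}\,d\nu=O_\varepsilon(\log^2T).$$

The Cauchy–Schwarz inequality gives $|\Lambda_x|\le O_\varepsilon(\log T)\,\mathcal G$. Therefore $\langle|\Lambda_x|\rangle=O_\varepsilon(\sqrt T\log T)$.

*The term $X_1$.* We split it into three parts.

- For $V>s+\delta$, divide (19) by $V-s$ and integrate in $V$ and $s$. The contribution is at most $C\lambda L+O_\varepsilon(\sqrt T)$.
- For $|V-s|\le\delta$ and $u\le\delta^{-1/2}$, the contribution is at most $C\sqrt\delta\,T$.
- For $|V-s|\le\delta$ and $u>\delta^{-1/2}$, (14) and (20) bound it by $CT^2\mathcal N(\lambda)/L\le C\varepsilon T$.

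Thus $\langle X_1\rangle\le C\varepsilon T+O_\varepsilon(\sqrt T)$.

*The term $X_2$.* For $V<s$ we use $H\ge-\kappa wg\ge-C\delta w$. By (13), this part of $X_2$ is at most $C\delta$.

For $V>s$ we use $g\ge\delta^2$. We bound $\log(u/\Theta)$ by $C\log T$ on the unmarked particles, and by $3\lambda+\delta^3u/\Theta$ on the marked ones. This gives

$$H\le g+5\lambda u+Cu_2\log T+\delta^3\,\frac{Lpu}\Theta.$$

The four terms contribute to $\langle X_2\rangle$ as follows.

- The first gives at most $C\delta T$, by (21).
- The second gives at most $C\lambda L+O_\varepsilon(\sqrt T)$, by (19).
- The third gives $O_\varepsilon(\sqrt T\log T)$, by (19) with $i=2$.
- Since $\kappa=\delta^2$, the fourth gives at most $C\delta L\langle\mathcal D\rangle$. By (14) and (16), this is at most $C\delta T$.

We also need a lower bound for $\mathcal F$. With $\mathcal H^s=\int h(u|\Theta g)\,d\nu$, we have

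$$\eta^s\ge\frac{\mathcal H^s}\beta-C\delta\int_Iw\,dV-C\delta\,1_{s<\beta}.$$

By (13) and $W(\alpha)=0$, the negative terms lower $\mathcal F$ by at most $C\delta T$. Substituting all these estimates into (25), we obtain, for $T$ sufficiently large in terms of $\varepsilon$,

$$\int_{\mathbb R}\!\int_IW\mathcal H^s\,\pi_x(ds)\,dx\,\Big|_{t=T}+\langle P\rangle\le C\gamma T.\tag{26}$$

### Position of the marked particles

Let $\zeta(x)=\sqrt{x^2+T}$, so that $|\zeta'|\le1$ and $\zeta''\le T^{-1/2}$. Then

$$\frac d{dt}\int\zeta(x-\xi(s)t)\,p(s)\,dx\le s\int|f-F(s)|\,p(s)\,dx+\frac D{\sqrt T}.$$

We have $|f-F|\le C\sqrt P$, and (26) gives $\langle\sqrt P\rangle\le C\sqrt\gamma\,T$. The mean deviation

$$d(s)=\int|x-\xi(s)T|\,p(s,x,T)\,dx=\int\big|\chi(s,x,T)-1_{x>\xi(s)T}\big|\,dx$$

therefore satisfies

$$\int_{\mathbb R}\!\int_I|s-S(x/T)|\,\pi_x(ds)\,dx=\int_Id(s)\,ds\le C\sqrt\gamma\,T.\tag{27}$$

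The equality holds because $\chi(s)=\pi_x((s,\beta])$ for $s<\beta$.

### Convergence

Let $\|\cdot\|$ denote the norm of $L^1(\nu)$. For small $\tau$ put

$$\Omega(y,\tau)=\sup\big\{\|g(\cdot,s)-u_\infty(\cdot,y)\|:\ |s-S(y)|\le\tau,\ 0<\delta\le\tau\big\}.$$

Since $\xi$ is Lipschitz, (5) holds at $s=S(y)$ for almost every $y>\xi(\alpha)$. Fix such a $y$. As $s\to S(y)$ and $\delta\to0$, we have $g\to u_\infty$ pointwise on $V<S(y)$. Hence $\int(u_\infty-g)_+\,d\nu\to0$ by dominated convergence. Also $\int g\,d\nu\le\psi(s)+C\delta$. It follows that $\Omega(y,\tau)\to0$ as $\tau\to0$, with a uniform bound.

Fix $y_0>\xi(\alpha)$ and $Y>y_0$, and take $\varepsilon\le\tau<(S(y_0)-\alpha)/2$. The inequality $(\sqrt u-\sqrt g)^2\le h(u|g)$, together with (13), gives

$$\|u-g\|\le C\sqrt{\mathcal H^s}+C\delta.$$

We average $\|u-u_\infty\|$ against $\pi_x$ at $x=yT$, for $y\ge y_0$. On the set $|s-S(y)|\le\tau$, the weight $W$ is bounded below in terms of $y_0$, and we use (26). On the complement we use $\|u-u_\infty\|\le2\phi_m$ and (27). The result is

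$$\limsup_{T\to\infty}\int_{y_0}^Y\|u(\cdot,yT,T)-u_\infty(\cdot,y)\|\,dy\le C_{y_0,Y}\sqrt\gamma+\frac{C\sqrt\gamma}\tau+\int_{y_0}^Y\Omega(y,\tau)\,dy.$$

Letting first $\varepsilon\to0$ and then $\tau\to0$ shows that the left-hand side is zero.

It remains to show that the fluid above $x=\xi(\alpha)T$ is clear. The function $\mathcal M(s,x)=\int_{V>s}M(V,x,T)\,d\nu$ is nondecreasing in $x$, with Lipschitz constant $\phi_m$. Hence

$$\mathcal M(s,\xi(\alpha)T)\le\int\mathcal M(s,x)\,p(s,x,T)\,dx+\phi_md(s).$$

Integrating in $s$ and using (19) and (27), we get

$$\int(V-\alpha)\,M(V,\xi(\alpha)T,T)\,d\nu\le C\sqrt\gamma\,T.$$

At this depth $M\le CT$. Since $\gamma$ is arbitrarily small and $\nu$ has no atom at $\alpha$, the total mass in $x<\xi(\alpha)T$ is $o(T)$.

The remaining strip $\xi(\alpha)<y<y_0$ contributes at most $2\phi_m(y_0-\xi(\alpha))$ to (6). Letting $y_0\downarrow\xi(\alpha)$ proves (6).

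The argument applies to every profile, so all profiles have the same $u_\infty$. Since $u_\infty(V,y)>0$ exactly when $V<S(y)$, they have the same $S$, and hence the same $\xi$ and $\psi$. Uniqueness and the compactness in Section 3 give convergence of the whole sequence $\psi_N$. This completes the proof of Theorems 1 and 2. $\square$

## 6. Conclusion

Continuous renormalization is the late-time state of Eq. (1) at every concentration below packing. On the scale $x\sim t$, the interface extends from $\alpha f(\psi(\alpha))\,t$ to $\beta f_0t$. Diffusion, the phase shifts discussed in [1], and localized initial disturbances leave no trace on this scale. Self-sharpening always produces a shock of the slowest species at the top, but it never stops the linear spreading beneath that shock. When $f$ is known, formula (7) corrects a sedimentation size analysis exactly for hindered settling.

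The proof uses a common diffusivity, hindering through the total volume fraction, and a size density bounded above and below on an interval. It does not cover the general kernels $k(a,a')$ and $D(a,a')$ also written down in [1], or distributions with gaps. It gives no rate of convergence.
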